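# A short proof of Vallès's theorem on jumping lines and double planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the direct image of a line bundle on a double cover of $\mathbb P^2$ branched along an irreducible curve of degree $2r$. Vallès proved that every jumping line of $E$ of sufficiently high order is $r$-tangent to the branch curve. We read this theorem off one entry of the matrix identity $T^2=f\cdot\mathrm{id}$, where $f$ is the equation of the branch curve and $T$ is multiplication by $\sqrt f$. We then remove the irreducibility hypothesis, determine exactly which lines jump to this order, and obtain a converse.

## 1. The theorem and its known proofs

We work over $\mathbb C$. Let $\pi:X\to\mathbb P^2$ be a double cover, that is, a finite flat morphism of degree two, branched along a curve $C=\{f=0\}$ of degree $2r\ge 2$. Let $L$ be a line bundle on $X$, and consider the rank two bundle $E=\pi_*L$. For a line $l\subset\mathbb P^2$ write
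$$E|_l\cong\mathcal O_l(a)\oplus\mathcal O_l(b),\qquad \delta(l):=a-b\ge0 .$$

Put $\epsilon=0$ if $c_1(E)$ is even and $\epsilon=-1$ if it is odd. As in [V], the line $l$ is *$i$-jumping* if $\delta(l)\ge 2i-\epsilon$. It is *$r$-tangent* to $C$ if $C$ cuts out on $l$ twice a divisor of degree $r$, that is, if $f|_l$ is a nonzero square.

**Vallès's theorem** [V, Théorème 3.2]. *If $C$ is irreducible, then every $\big(\lceil\frac{r+\epsilon}{2}\rceil+1\big)$-jumping line of $E$ is $r$-tangent to $C$.*

The cases listed in [V, Remarque 3.3] amount to the slightly stronger statement with the floor in place of the ceiling. We prove that version too. All references to [V], and all comparisons with it, concern the arXiv version.

### Previous work

As recounted in [V], Schwarzenberger [S, Propositions 8 and 10] proved ordinary tangency for $r=1$, and for $r=2$ with $c_1$ odd. Ottaviani [O, Proposition 6] proved ordinary tangency for all $r$.

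Vallès's proof of $r$-tangency, the only one I know in the literature, has four steps.

1. Multiplication by $\sqrt f$ is shown to give a *symmetric* map $E^\vee\to E(r-c_1)$.
2. The degeneracy locus of this map is identified with $C$.
3. One possible form of its restriction to $l$ is excluded, using a one-parameter family of lines and the irreducibility of $C$.
4. In the remaining form one entry vanishes for degree reasons, so the determinant is a square.

A second proof can be assembled from the theory of twisted Higgs bundles. If $f|_l$ is not a square, then $\pi^{-1}(l)$ is an integral, possibly singular, spectral curve. By base change and the spectral correspondence [BNR], $E|_l$ carries an $\mathcal O(r)$-valued Higgs field with irreducible characteristic polynomial. This field has no invariant line subbundle, and a standard degree bound then gives $\delta(l)\le r$. For that bound see [N, §2], or [R, Theorem 6.1] when $r=2$.

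### What is new

The contribution of this note is a direct proof of the following statement, which contains Vallès's theorem.

**Theorem 1.** *For any branch curve $C$, if $\delta(l)>r$ then $f|_l$ is the square of a form of degree $r$.*

Both arguments above pass through a determinant or a characteristic polynomial, which must then be related to $C$. We compute the *square* of the operator instead, and this equals $f$ by definition. Steps 1–3 disappear, and only the degree count in step 4 remains. The proof also needs no spectral curve, base change or stability.

The ingredients are classical. The relation $T^2=f$ and its matrix form $f=g^2+uv$ appear in Shirane [Sh, §§1–2], who follows Catanese and Perroni [CP] and traces the case of $\mathbb P^1$ to Jacobi. The vanishing of an entry of negative degree is the idea shared by both arguments above. The observation here is that these two facts already prove the whole theorem.

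Section 2 contains the complete proof. Section 3 adds an exact criterion for $\delta(l)>r$, a converse, and the answer to a question raised in [V, §4.2].

## 2. The proof

We use the usual description of the cover by the equation $t^2=f$, where $t$ is a section of $\pi^*\mathcal O(r)$.

(This description arises as follows; see [F, §1]. The trace splits $\pi_*\mathcal O_X$ as $\mathcal O\oplus N$, with $N$ a line bundle. By Cayley–Hamilton, the square of a local section of $N$ lies in $\mathcal O$. The resulting map $N^{\otimes 2}\to\mathcal O$ is the branch equation $f$. Thus $N=\mathcal O(-r)$, and $t$ corresponds to the inclusion $N\subset\pi_*\mathcal O_X$.)

**Proof of Theorem 1.** Multiplication by $t$ gives a map $T:E\to E(r)$ whose square $E\to E(2r)$ is multiplication by $f$. On $E|_l=\mathcal O_l(a)\oplus\mathcal O_l(b)$, it is a matrix of binary forms
$$T|_l=\begin{pmatrix}g&u\\ v&w\end{pmatrix},\qquad \deg g=r,\quad \deg v=r-(a-b).$$
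The upper left entry of the identity $T^2=f\cdot\mathrm{id}$ reads
$$f|_l=g^2+uv .$$
If $a-b>r$, then $v$ has negative degree. Hence $v=0$ and $f|_l=g^2$. ∎

**Deduction of Vallès's theorem.** Suppose $l$ is $i$-jumping with $i\ge\lfloor\frac{r+\epsilon}{2}\rfloor+1$. Then
$$\delta(l)\ge 2i-\epsilon\ge(r+\epsilon-1)+2-\epsilon=r+1,$$
so $f|_l$ is a square. It is nonzero, because an irreducible curve of degree $2r\ge2$ contains no line. ∎

The threshold is sharp: for $L=\mathcal O_X$ we have $E=\mathcal O\oplus\mathcal O(-r)$, so $\delta(l)=r$ on every line.

**Remark (higher rank).** Let $L$ be a vector bundle of any rank $n$ on $X$, and write $(\pi_*L)|_l=\bigoplus_j\mathcal O_l(a_j)$ with $a_1\ge\dots\ge a_{2n}$. If $a_m-a_{m+1}>r$ for some odd $m$, then $f|_l$ is again a square.

Indeed, $T|_l$ is block upper triangular for degree reasons, so its upper left $m\times m$ block $G$ satisfies $G^2=f|_l\cdot\mathrm{id}$. Thus $(\det G)^2=(f|_l)^m$. Since $m$ is odd, either $f|_l=0$ or all its zeros have even multiplicity.

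## 3. Which $r$-tangent lines jump

This section is not needed for Vallès's theorem. Again $L$ is a line bundle and $C$ is arbitrary.

Suppose that $f|_l=g^2$, where $g=0$ is allowed. The equations $t=\pm g$ define curves $l_\pm\subset\pi^{-1}(l)$, each mapped isomorphically onto $l$. Put $d_\pm=\deg L|_{l_\pm}$, and choose the sign of $g$ so that
$$d:=d_+-d_-\ge0 .$$

**Lemma 2.** *In this situation $\delta(l)\le|d-r|$. If $d\ge r-1$, then*
$$E|_l\cong\mathcal O_l(d_+-r)\oplus\mathcal O_l(d_-).$$

*Proof.* Let $Y$ be the scheme $\pi^{-1}(l)$. Over an affine line $\operatorname{Spec}A\subset l$, its coordinate ring is $A[t]/(t^2-g^2)$. Since $t+g$ is not a zero divisor in $A[t]$, the sequence
$$0\to A[t]/(t-g)\xrightarrow{\ t+g\ }A[t]/(t^2-g^2)\to A[t]/(t+g)\to0$$
is exact. Globally $t+g$ is a section of $\pi^*\mathcal O(r)|_Y$, so we obtain the standard sequence
$$0\to\mathcal O_{l_+}(-r)\to\mathcal O_Y\to\mathcal O_{l_-}\to0 .$$
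Tensor it with $L$ and push forward. Since $\pi$ is affine, $\pi_*$ is exact and $\pi_*(L|_Y)=E|_l$. This gives
$$0\to\mathcal O_l(d_+-r)\to E|_l\to\mathcal O_l(d_-)\to0 .$$

The subbundle $\mathcal O_l(a)\subset E|_l$ has a nonzero map to one of the two outer terms, so $a\le\max(d_+-r,\,d_-)$. Since $a+b=(d_+-r)+d_-$, it follows that $a-b\le|d-r|$.

The extension class lies in $H^1(\mathcal O_l(d-r))$, which vanishes when $d\ge r-1$. In that case the sequence splits. ∎

**Theorem 3.** *For any branch curve $C$ and any line $l$,*
$$\delta(l)>r\iff l\text{ is $r$-tangent to }C\text{ and }d>2r .$$
*When these conditions hold, $\delta(l)=d-r$.*

*Proof.* Suppose $\delta(l)>r$. By Theorem 1, $f|_l=g^2$ for some $g$. By Lemma 2, $|d-r|>r$, and since $d\ge0$ this means $d>2r$. In particular $l_+\ne l_-$, so $g\neq0$ and $l$ is $r$-tangent.

Conversely, if $l$ is $r$-tangent and $d>2r$, Lemma 2 gives $\delta(l)=d-r>r$. ∎

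Thus Vallès's theorem holds as stated for reducible and nonreduced branch curves, even those containing lines. For smooth branch curves its conclusion cannot be improved:

**Corollary 4.** *If $C$ is smooth, then a line $l$ is $r$-tangent to $C$ if and only if $\delta(l)>r$ for some line bundle $L$ on $X$.*

*Proof.* The "if" direction is part of Theorem 3. Suppose $l$ is $r$-tangent. The surface $X$ is smooth, and $\pi^*l=l_++l_-$. The scheme $l_+\cap l_-$ is defined on $l_+$ by $g=0$, so $l_+\cdot l_-=r$. Since $l_-\cdot\pi^*l=1$, we get $l_-^2=1-r$.

For $L=\mathcal O_X(3l_-)$ we therefore have $d=3r-3(1-r)=6r-3>2r$, and Theorem 3 applies. ∎

### A question of Vallès

Let $X$ be the blow-up of the plane at seven points in general position. Let $H$ be the pullback of the class of a line, and let $e_1,\dots,e_7$ be the exceptional curves.

We use the following classical facts [D, Chapters 6 and 8]. The system $|-K_X|=|3H-\sum e_k|$ defines a double cover $\pi:X\to\mathbb P^2$ branched along a smooth quartic. The quartic has 28 bitangents:

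- seven lines $l_i$, whose preimages have components of classes $-K_X-e_i$ and $e_i$;
- twenty-one lines $l_{ij}$, whose preimages have components of classes $2H-\sum_{k\ne i,j}e_k$ and $H-e_i-e_j$.

Put $E_n=\pi_*\mathcal O_X(nH)$. Vallès computes the splitting of $E_n$ on $l_i$ and bounds its order of jumping on $l_{ij}$ from below [V, Théorème 4.4]. In [V, §4.2] he leaves open whether the jumping lines of $E_3$ are only the seven $l_i$ or all 28 bitangents.

**Corollary 5.** *For $n\ge1$,*
$$E_n|_{l_i}\cong\mathcal O(3n-2)\oplus\mathcal O,\qquad E_n|_{l_{ij}}\cong\mathcal O(2n-2)\oplus\mathcal O(n).$$
*The jumping lines of $E_3$ are exactly $l_1,\dots,l_7$.*

*Proof.* Intersecting the classes above with $nH$ gives $(d_+,d_-)=(3n,0)$ on $l_i$ and $(d_+,d_-)=(2n,n)$ on $l_{ij}$. In both cases $d\ge1=r-1$, so Lemma 2 gives the splittings.

In particular $c_1(E_3)=7$ is odd, so the jumping lines of $E_3$ are the lines with $\delta\ge3$. By Theorem 1 they are bitangents. Finally, $\delta(l_i)=7$ and $\delta(l_{ij})=1$. ∎
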